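# The Ozawa singularity of the Davey–Stewartson II equation and deformations of non-round spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Taimanov identified the Ozawa solution of the Davey–Stewartson II equation with a family of round spheres. We show that the round sphere is the final state of a large class of deformations. For every marked sphere in $\mathbb R^4$ with Willmore energy below $8\pi$ we construct a soliton deformation which becomes round in finite time. Its potential splits into the Ozawa solution and a term that converges in $L_2$. We compute the limit sphere from the second fundamental form at the marked point. A local version holds under a nondegeneracy condition, with no bound on the energy.

## 1. Introduction

The focusing Davey–Stewartson II (DSII) equation

$$U_t=i\big(U_{zz}+U_{\bar z\bar z}+(V+\bar V)U\big),\qquad V_{\bar z}=2(|U|^2)_z \tag{1.1}$$

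deforms the two-dimensional Dirac operator with potential $U$. A zero mode of this operator and a zero mode of its dual integrate to a conformal map into $\mathbb R^4$, and every surface arises in this way [Kon, PP, TDS]. Its Willmore energy is $\mathcal W=4\int|U|^2\,dx\,dy$. When the zero modes evolve by the Lax pair, the surface undergoes Konopelchenko's *soliton deformation* [Kon], which is compatible with Möbius transformations [BPP, T21].

In the normalization (1.1), Ozawa's solution [Oza] is

$$U_c(z,t)=\frac{c\,|t|}{|z|^2+|c|^2t^2}\,e^{i(z^2+\bar z^2)/4t},\qquad t<0,\quad c\in\mathbb C\setminus\{0\}. \tag{1.2}$$

It is the pseudo-conformal image of the stationary lump [APP], and $|U_c|^2\to\pi\delta_0$ as $t\to0$.

The geometry of DSII singularities has been described for explicit solutions. In [T21, Hua] the singularities are produced by inverting moving minimal surfaces. In [HT], the work closest to ours, the functions (1.2) are shown to be potentials of round spheres. The Cauchy problem with large data and possible singularities was studied in [LV], on the level of potentials. This leaves the following problem:

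*to find non-round surfaces whose soliton deformations develop the Ozawa singularity, and to determine their limits.*

We solve it for all *simple* marked spheres, defined in §3.1 (see Theorem 4.1). They include all embedded spheres with $\mathcal W<16\pi$.

The answer is as follows. Let $e_1,e_2$ be an orthonormal tangent frame at the marked point, $\mathrm{II}_{ab}=\mathrm{II}(e_a,e_b)$ the second fundamental form, and $J$ the rotation by $\pi/2$ in the normal plane. Near the singularity the surface converges to the round sphere that is tangent to it at the marked point and has the mean curvature vector

$$\kappa=H-JB,\qquad H=\tfrac12(\mathrm{II}_{11}+\mathrm{II}_{22}),\quad B=\tfrac12(\mathrm{II}_{11}-\mathrm{II}_{22}). \tag{1.3}$$

If $\kappa\neq0$, the potential has the profile (1.2) with $|c|=|\kappa|/2$. For $\mathcal W<8\pi$ the convergence is uniform on the whole sphere. The setting of [HT] is the case $\mathcal W=4\pi$.

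The proof rests on an integral formula for the moving surface itself. It combines the Moutard transformation [MT, T21], in the vector form known from [GM], with the quadratic phases of Bukhgeim [Buk].

## 2. Soliton deformations in quaternionic form

### 2.1. The linear problems

Write $\mathbb R^4=\mathbb H=\mathbb C\oplus\mathbb Cj$ and, accordingly, $a=a^\parallel+a^\perp$. In $\partial$ and $\bar\partial$ the unit $i$ multiplies from the left. Put $q=-\bar Uj$, $\psi=\psi_1+j\psi_2$, $\varphi=\varphi_1+\varphi_2j$. Up to an isometry of $\mathbb R^4$, the equations of a soliton deformation $S$ [T21] read

$$\bar\partial\psi=q\psi,\qquad \varphi_x+\varphi_yi=2\varphi q, \tag{2.1}$$

$$i\psi_t=\psi_{xx}-2q\psi_x+(V-2\partial q)\psi,\qquad \varphi_t=\big(\varphi_{xx}-2\varphi_xq+\varphi(V-2\bar\partial q)\big)i, \tag{2.2}$$

$$dS=\varphi\,dz\,\psi+(\varphi_xi\psi-\varphi i\psi_x+2\varphi iq\psi)\,dt. \tag{2.3}$$

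The two equations for $\psi$ imply

$$\big[iq_t-(\partial^2+\bar\partial^2+V+\bar V)q-V_{\bar z}+2(|q|^2)_z\big]\psi=0,$$

so (1.1) holds wherever $\psi\ne0$.

Given a deformation with time $s\ge0$, put $t=-1/(1+s)\in[-1,0)$ and

$$\begin{gathered}\hat S=S,\qquad \hat\psi=|t|^{-1/2}e^{-iz^2/4t}\psi,\qquad \hat\varphi=|t|^{-1/2}\varphi\,e^{iz^2/4t},\\ \hat U=|t|^{-1}e^{i(z^2+\bar z^2)/4t}\,U,\qquad \hat V=t^{-2}V.\end{gathered} \tag{2.4}$$

Here $S,\psi,\varphi,U,V$ are evaluated at $(z/|t|,s)$. Substitution shows that this *pseudo-conformal transformation* preserves (1.1) and (2.1)–(2.3).

### 2.2. The Moutard transformation

The equations above also make sense for right $\mathbb H$-linear operators $\varphi:\mathbb H\to X$, $\psi:X\to\mathbb H$, $S:X\to X$, where $X$ is a Banach space. Where $S$ is invertible, put $K=\psi S^{-1}\varphi$ and

$$\tilde S=S^{-1},\quad\tilde\psi=\psi S^{-1},\quad\tilde\varphi=-S^{-1}\varphi,\quad \tilde q=q-K^\perp,\quad \tilde V=V+2\partial K^\parallel. \tag{2.5}$$

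*These data again satisfy (1.1) and (2.1)–(2.3), and*

$$\bar\partial K^\parallel=|\tilde q|^2-|q|^2. \tag{2.6}$$

For $X=\mathbb H$ this is the transformation of [T21]. To check it in general, set $a^*=-iai$, $K_1=\psi_xS^{-1}\varphi$, $K_2=\psi S^{-1}\varphi_x$. Then

$$K_x=K_1+K_2-K^2,\qquad -iK_y=K_1+K_2^*-2qK+2K^*q-K^*K,$$

which gives (2.6). Differentiating $\tilde\psi$ gives $\tilde\psi_x=\psi_xS^{-1}-K\tilde\psi$, $\ \bar\partial\tilde\psi=\tilde q\tilde\psi$, and

$$i\tilde\psi_t=\tilde\psi_{xx}-2\tilde q\tilde\psi_x+(V-2\partial q+K_x-iK_y)\tilde\psi.$$

This is (2.2). The computation for $\tilde\varphi$ is the mirror image. Equation (2.3) follows from $d\tilde S=-S^{-1}dS\,S^{-1}$ and $iK-Ki=2iK^\perp$. Finally, (1.1) holds where $\psi\neq0$ by §2.1, and $K=0$ on the interior of the remaining set.

### 2.3. A vanishing criterion

We need a form of the classical eigenvalue bound for Dirac operators on the sphere [Bär, FLPP].

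*Let $p:\mathbb C\to\mathbb Cj$ be smooth with $\|p\|_2^2<\pi$, and let $Y$ be a bounded solution of $\bar\partial Y=pY$. If $Y=O(|z|^{-1})$, or if $Y$ has a zero, then $Y\equiv0$.*

Indeed, $\partial\bar\partial|Y|^2=|\partial Y|^2-|p|^2|Y|^2$ and $\big|\partial|Y|^2\big|\le|Y||\partial Y|$. Hence $\log|Y|^2+P$ is subharmonic, where

$$P(z)=\frac2\pi\int\log\frac{|z-\zeta|}{1+|\zeta|}\,|p(\zeta)|^2\le\frac2\pi\|p\|_2^2\log(1+|z|).$$

If $Y(z_0)=0$, it remains subharmonic after subtracting $\log|z-z_0|^2$. In both cases we get a subharmonic function that tends to $-\infty$ at infinity, so it is identically $-\infty$.

## 3. The deformation of a marked sphere

### 3.1. Initial data

Let $f:\mathbb C\cup\{\infty\}\to\mathbb H$ be a smooth conformal immersion with trivial normal bundle. We mark the point $z=\infty$ and put $w=1/z$.

Both spinor bundles of $f$ have degree $-1$ [PP, FLPP]. Thus $df=\varphi_f\,dz\,\psi_f$, the spinors solve (2.1) with a potential $q_f=-\bar U_fj$, and $z\psi_f$, $\varphi_fz$, $|z|^2q_f$ are smooth at $w=0$. After a similarity of $\mathbb H$, a translation of $z$ and a constant gauge transformation,

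$$f=w+\tfrac12\mathrm{II}(w,w)+O(|w|^3),\qquad z\psi_f\to1,\qquad-\varphi_fz\to1. \tag{3.1}$$

(By conformality the tangential quadratic term is a multiple of $w^2$, and the translation removes it.) In (1.3) we take $e_1=1$, $e_2=i$. The normal plane is $\mathbb Cj$, and $J$ is left multiplication by $i$.

We call $f$ **simple** if

1) $f$ vanishes only at the marked point;

2) every solution of $\bar\partial Y=q_fY$ on $\mathbb C$ with $zY$ smooth at $w=0$ has the form $\psi_fa$, $a\in\mathbb H$.

By the Plücker inequality [FLPP], $N$ such solutions independent over $\mathbb H$ force $\mathcal W\ge4\pi N^2$. Embedded spheres have trivial normal bundle. Hence an embedded sphere with $\mathcal W<16\pi$ is simple for every choice of the marked point. Every immersed sphere with $\mathcal W<8\pi$ is embedded [LY].

From now on $f$ is simple. Applying (2.5) to $f$, we get the surface $\Sigma_0=1/f$ with data $\psi_0,\varphi_0,q_0$. We denote their variable by $\zeta=|\zeta|e^{i\theta}$. Taylor's formula at $w=0$ gives the termwise differentiable expansions

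$$\begin{gathered}\Sigma_0=\zeta+b(\theta)j+O(|\zeta|^{-1}),\qquad q_0=q_{-2}+O(|\zeta|^{-3}),\\ \psi_0=1+\psi_{-1}+O(|\zeta|^{-2}),\qquad\varphi_0=1+\varphi_{-1}+O(|\zeta|^{-2}).\end{gathered} \tag{3.2}$$

The subscripts are degrees of homogeneity, and

$$bj=-\tfrac12\,(H+B\cos2\theta-\mathrm{II}_{12}\sin2\theta). \tag{3.3}$$

Integrating (2.6) gives $\|q_0\|_2^2=\mathcal W/4-\pi$.

### 3.2. The resolvent

For $z\in\mathbb C$ and $s>0$ put

$$\xi=u+iv=e^{i\pi/4}\frac{\zeta-z}{\sqrt s},\qquad E=e^{\xi^2/4},\qquad p=E^{-1}q_0E=e^{-i\operatorname{Re}(\zeta-z)^2/2s}q_0 .$$

Integrals are over the $\zeta$-plane, and $\langle z\rangle=(1+|z|^2)^{1/2}$. The Cauchy transform $\mathcal C=\bar\partial^{-1}$ maps $L_{4/3}$ to $L_4$. The operator $\mathcal Cp$ is compact on $L_4$, with norm $\lesssim\|p\|_2$. We need

$$R=(1-\mathcal Cp)^{-1}\mathcal C:\ L_{4/3}\to L_4 ,$$

and we write $R[g]$ for its value on a function $g$.

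Up to a constant phase, which only conjugates $\mathcal Cp$, the function $p$ equals

$$p_{k,\sigma}=e^{-i\operatorname{Re}(\sigma\zeta^2/2-k\zeta)}q_0,\qquad (k,\sigma)=(z/s,1/s).$$

This family is continuous in $L_{4/3}\cap L_2$ on $\mathbb C\times[0,\infty)$. Let $Z$ be the set of $(k,\sigma)$ for which $1-\mathcal Cp_{k,\sigma}$ is not invertible. An element of its kernel is smooth and, by iterating $Y=\mathcal C[pY]$, is $O(|\zeta|^{-1})$. The set $Z$ has three properties.

(a) *$Z$ is compact, and $\|(1-\mathcal Cp)^{-1}\|$ is bounded outside any neighbourhood of $Z$.*

Write $p_{k,\sigma}=q_0m$ with $|m|=1$. As $|k|+\sigma\to\infty$, multiplication by $m$ tends to zero in the weak operator topology. Since $\mathcal Cq_0$ is compact, $(\mathcal Cp_{k,\sigma})^2=(\mathcal Cq_0)m(\mathcal Cq_0)m$ tends to zero in norm. Continuity gives the rest.

(b) *$(0,0)\notin Z$.*

Let $\bar\partial Y=q_0Y$ with $Y=O(|\zeta|^{-1})$. The closed form $\varphi_0\,d\zeta\,Y$ has a primitive $\Pi=O(\log|\zeta|)$. The function $\tilde Y=Y-\psi_0\Sigma_0^{-1}\Pi$ solves $\bar\partial\tilde Y=q_f\tilde Y$, and $\zeta\tilde Y=O(\log|\zeta|)$. This singularity at $w=0$ is removable, so $\tilde Y=\psi_fa=\psi_0\Sigma_0^{-1}a$.

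Hence $Y=\psi_0\Sigma_0^{-1}(\Pi+a)$. Substituting this into $d\Pi$ shows that $\Sigma_0^{-1}(\Pi+a)$ is constant. Since $Y$ decays and $\psi_0\to1$, we get $Y=0$.

(c) *If $\mathcal W<8\pi$, then $Z=\varnothing$.* This follows from §2.3.

All estimates below are uniform outside a fixed neighbourhood of $Z$.

### 3.3. The formula

Fix a smooth real function $\chi$ with $\chi(u)+\chi(-u)=1$ and $\chi(u)=1$ for $u\ge1$. Put

$$\chi_1=\chi(v),\quad\chi_2=\chi(u),\quad \gamma=(2\pi is)^{-1/2},\quad g=E^{-1}(\bar\partial\chi_1)\psi_0,\quad h=\varphi_0(\bar\partial\chi_2)E .$$

The factors $E^{-1}\bar\partial\chi_1$ and $E\bar\partial\chi_2$ are $O(s^{-1/2}e^{-|\xi|^2/4})$. Gaussian integration gives

$$\sqrt2\,\gamma\int E^{-1}\bar\partial\chi_1=\sqrt2\,i\gamma\int E\,\bar\partial\chi_2=1. \tag{3.4}$$

Let $q^{\rm lin}$ solve $iq_s=(\partial^2+\bar\partial^2)q$ with initial value $q_0$. For $(z/s,1/s)\notin Z$ define

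$$\begin{aligned}
\Sigma(z,s)&=\int\Sigma_0\,d\chi_2\wedge d\chi_1+2\int h\,i\,R[g],\\
\psi(z,s)&=\sqrt2\,\gamma\int(g+pR[g]),\qquad \varphi(z,s)=\sqrt2\int h\,i\,(1+R[p])\,\gamma,\\
Q(z,s)&=q^{\rm lin}+\gamma\Big(\int pR[p]\Big)\gamma,\qquad q=Q^\perp,\qquad V=-2\partial Q^\parallel .
\end{aligned} \tag{3.5}$$

*These functions are smooth and form a soliton deformation with time $s$. Moreover, $\bar\partial Q^\parallel=-|q|^2$.* We prove this in three steps.

**Step 1: the cutoffs can be frozen.** Add to $\chi_1$ a real function $\epsilon$ with bounded derivatives, supported in a strip $|v|\le\text{const}$. Then $R[g]$ changes by $E^{-1}\epsilon\psi_0$. So $g+pR[g]$ changes by a $\bar\partial$-derivative, and $\psi$ is unchanged. The second term of $\Sigma$ changes by $\int\epsilon\,d\chi_2\wedge d\Sigma_0$. By Stokes' theorem the first term changes by the opposite amount.

If $\epsilon$ is supported in $|u|\le\text{const}$ and is added to $\chi_2$, then $\int hiY$ changes by $-\int\epsilon\varphi_0E\,i\,(\bar\partial-p)Y$. Taking $Y=1+R[p]$ and $Y=R[g]$ shows in the same way that $\varphi$ and $\Sigma$ are unchanged.

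Thus locally we may take $\chi_1,\chi_2$ independent of $(z,s)$. The first term of $\Sigma$ is then constant.

**Step 2: compactly supported data.** Multiply $q_0$, $(\bar\partial\chi_1)\psi_0$ and $\varphi_0\bar\partial\chi_2$ by a smooth cutoff at scale $n$, supported in a disc $D$. On $X=L_2(D;\mathbb H)$ consider

$$G=E\,\mathcal C\,E^{-1},\qquad\boldsymbol\varphi=E\gamma,\qquad\boldsymbol\psi=\gamma\int_DE^{-1}(\,\cdot\,).$$

The kernel of $G$ is $E(\zeta)E(\zeta')^{-1}/\pi(\zeta-\zeta')$. Differentiation in $z$ or $s$ cancels its denominator, and one finds that $\boldsymbol\varphi,\boldsymbol\psi,G$ satisfy (2.1)–(2.3) with $q=V=0$. So do

$$\begin{pmatrix}\boldsymbol\varphi\\0\end{pmatrix},\qquad(\boldsymbol\psi,\ 0),\qquad \mathbf S=\begin{pmatrix}G&1\\1&q_0\end{pmatrix}.$$

With $N=(1-Gq_0)^{-1}$ we have

$$\mathbf S^{-1}=\begin{pmatrix}-q_0N&(1-q_0G)^{-1}\\N&-NG\end{pmatrix},\qquad NG=ERE^{-1}.$$

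Apply §2.2. It gives $K=-\boldsymbol\psi q_0N\boldsymbol\varphi=-Q$, and shows that $N\boldsymbol\varphi$, $\boldsymbol\psi(1-q_0G)^{-1}$, $NG$ satisfy (2.1)–(2.3). Evaluate these operators on the vector $\sqrt2(\bar\partial\chi_1)\psi_0$ and the functional $\sqrt2\int\varphi_0(\bar\partial\chi_2)i(\,\cdot\,)$. The result is (3.5) for the truncated data.

**Step 3: the limit $n\to\infty$.** Substitute $\zeta=z+\sqrt s\,\eta$, which makes $E$ independent of $(z,s)$. By (3.2), $p$ becomes a smooth function of $(z,s)$ with values in $L_{4/3}\cap L_2$. Likewise $g$ and $h$ become smooth with values in $L_1\cap L_{4/3}$. The truncations converge in these spaces locally uniformly, with all derivatives in $(z,s)$. They also converge to $q_0$ in every Sobolev space $H^m$, which controls $q^{\rm lin}$. Hence all the equations pass to the limit.

### 3.4. Estimates and initial values

Let $\bar{\mathcal C}=\partial^{-1}$ and $\rho=\|\mathcal C[p]\|_4+\|\bar{\mathcal C}[p]\|_4$. We claim that

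$$\rho\lesssim\min\{1,\ (s^{3/4}+s)\langle z\rangle^{-1}\}. \tag{3.6}$$

The first bound follows from $q_0\in L_{4/3}$, so assume $s\le\langle z\rangle$. Write $p=e^{i\vartheta}q_0$, where $|\bar\partial\vartheta|=|\zeta-z|/2s$. Let $\omega$ be a cutoff to $|\zeta-z|\lesssim\sqrt s$, and put $a=(i\bar\partial\vartheta)^{-1}(1-\omega)q_0$. Then

$$p=\omega p+\bar\partial(e^{i\vartheta}a)-e^{i\vartheta}\bar\partial a,\qquad\|\mathcal C[p]\|_4\lesssim\|\omega q_0\|_{4/3}+\|a\|_4+\|\nabla a\|_{4/3}.$$

The region $|\zeta-z|\le\langle z\rangle/2$ and its complement each contribute $O(s^{3/4}\langle z\rangle^{-2}+s\langle z\rangle^{-1})$. The same argument applies to $\bar{\mathcal C}$, which proves (3.6).

Now use the identities $R=\mathcal C(1+pR)$ and $\int p\,\mathcal C[Y]=-\int\bar{\mathcal C}[p]\,Y$, and note that $\int p\,\mathcal C[p]\in\mathbb C$. They give

$$\|R[p]\|_4\lesssim\rho,\qquad\Big|\int pR[g]\Big|\lesssim\rho\,\|g\|_{4/3},\qquad|q-q^{\rm lin}|\lesssim\rho^2/s. \tag{3.7}$$

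Also $\|g\|_{4/3}+\|h\|_{4/3}\lesssim s^{1/4}$. By (3.4), $\psi$ and $\varphi$ are therefore Gaussian averages of $\psi_0$ and $\varphi_0$, up to errors $O(s^{-1/4}\rho)$. For bounded $s$ we obtain

$$\begin{gathered}|\Sigma-\Sigma_0(z)|\lesssim\sqrt s,\qquad|q-q^{\rm lin}|\lesssim\sqrt s\,\langle z\rangle^{-2},\\ |\psi-\psi_0(z)|+|\varphi-\varphi_0(z)|\lesssim\sqrt s\,\langle z\rangle^{-1}.\end{gathered} \tag{3.8}$$

Thus the deformation starts from $\Sigma_0$. For $s\ge2$ we obtain

$$|\psi-1|+|\varphi-1|\lesssim s^{-1/4}\langle z/s\rangle^{-1}. \tag{3.9}$$

Suppose that $\mathcal W<8\pi$. By (3.8), $q$ is continuous in $s$ with values in $L_2\cap L_4$. Since $Q^\parallel$ is bounded in $z$, Liouville's theorem gives $V=2\partial\mathcal C|q|^2$. Hence $q$ is the unique $L_2$-solution of Ghidaglia and Saut [GS], and its norm is conserved. By §2.3 and its mirror image, $\psi$ and $\varphi$ have no zeros, so $\Sigma(\cdot,s)$ is an immersion.

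### 3.5. Singular points

If $Z\neq\varnothing$, it does not obstruct the continuation: *for each $s>0$ only finitely many $z$ satisfy $(z/s,1/s)\in Z$.* As in [Per], we use a regularized determinant.

With $\eta=\zeta-z$, consider the operator $T=\langle\eta\rangle^{-1}\mathcal Cp\,\langle\eta\rangle$ on $L_2$. It is the product of $\langle\eta\rangle^{-1}\mathcal C\langle\eta\rangle^{-1}$ and a bounded multiplier that depends smoothly on $z$. The first factor lies in the Schatten class $\mathfrak S_3$ by Cwikel's theorem [Sim]. So $\tau(z)=\det_3(1-T)$ is smooth and vanishes exactly at the points in question.

For truncated data $\tau=\det_3(1-Gq_0)$. The $x$- and $y$-derivatives of $G$ are $\boldsymbol\varphi\boldsymbol\psi$ and $\boldsymbol\varphi i\boldsymbol\psi$. Hence $\partial\log\tau=-(Q-Q_2)^\parallel$, where $Q_2$ is the part of $Q$ quadratic in $q_0$. Applying $\bar\partial$, we find

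$$\partial\bar\partial\log|\tau|=|q|^2-|q^{\rm lin}|^2\qquad\text{where }\tau\neq0.$$

The truncations of $T$ converge in $\mathfrak S_3$, so this identity persists in the limit.

Consequently $\log|\tau|$ is subharmonic up to a smooth summand. Near a zero $z_0$ we have $|\tau|\lesssim|z-z_0|$, so each zero is an atom of the Riesz measure, with mass bounded below. By (a) the zeros form a compact set, and therefore a finite one.

## 4. Surface theory of the blow-up

### 4.1. Reduction to a linear functional

We now let $s\to\infty$. Put $F(\xi)=\frac12(1+\operatorname{erf}(\xi/2))$ and

$$F_1=F(-i\xi),\quad F_2=F(\xi),\quad A_l=\chi_l-F_l\ \ (l=1,2),\quad a_1=E^{-1}A_1,\quad a_2=EA_2 .$$

The functions $A_l$ are odd in $\xi$. The asymptotics of the error function give $|a_l|\lesssim\min\{|\xi|,|\xi|^{-1}\}$. The vanishing at $\xi=0$ is what will remove the influence of the compact part of the surface.

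Since $\bar\partial a_1=E^{-1}\bar\partial\chi_1$ and $\bar\partial a_2=E\bar\partial\chi_2$, we have

$$R[g]=a_1+R[r_1],\qquad r_1=E^{-1}(\bar\partial\chi_1)(\psi_0-1)+pa_1 .$$

Put also $r_2=(\varphi_0-1)(\bar\partial\chi_2)E+a_2p$. Integration by parts gives

$$\int hiR[r_1]=\int r_2iR[r_1]-\int a_2ir_1 .$$

By parity, $\int A_1\bar\partial\chi_2=0$ and $\int\zeta\,d\chi_2\wedge d\chi_1=z$. Therefore

$$\Sigma=z+L+2\int r_2\,i\,R[r_1], \tag{4.1}$$

where

$$L=\int(\Sigma_0-\zeta)\,d\chi_2\wedge d\chi_1+2\int\Big[(\varphi_0-1)(\bar\partial\chi_2)iA_1-A_2i(\bar\partial\chi_1)(\psi_0-1)-A_2iq_0A_1\Big].$$

For $s\ge2$ and all $z$, (3.2) gives $\|r_l\|_{4/3}\lesssim1$. It also bounds every term of $L$ by a constant, except the last, which is $\lesssim\int\langle\zeta\rangle^{-2}\langle\xi\rangle^{-2}\lesssim\log s$. Thus

$$|\Sigma-z|\lesssim\log s. \tag{4.2}$$

For $z=0$ we have $|\xi|=|\zeta|/\sqrt s$, and the bound on $a_l$ improves this to $\|r_l\|_{4/3}\lesssim s^{-1/4}$. The last term of (4.1) is then $O(s^{-1/2})$.

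Next replace the four functions in $L$ by their homogeneous parts from (3.2). The error is $O(s^{-1/2})$; for instance, in the last term it is

$$\lesssim\int|\zeta|^{-3}\min\{|\xi|^2,|\xi|^{-2}\}\lesssim s^{-1/2}.$$

By scaling, the resulting expression $L_*$ does not depend on $s$. Hence

$$\Sigma(0,s)=L_*+O(s^{-1/2}). \tag{4.3}$$

### 4.2. The limit

We compute $L_*$ with $s=1$, $z=0$. The leading terms of (2.1) and of $d\Sigma_0=\varphi_0\,d\zeta\,\psi_0$ give, for some $\alpha\in\mathbb C$,

$$\psi_{-1}=\alpha/\zeta+(\partial b)j,\qquad\varphi_{-1}=-\alpha/\zeta+(\bar\partial b)j,\qquad q_{-2}=(\partial\bar\partial b)j .$$

Therefore

$$L_*^\parallel=-2i\alpha\int\zeta^{-1}\bar\partial(A_1A_2)=2\pi i\alpha\,(A_1A_2)(0)=0,$$

and $L_*^\perp=\Lambda(b)j$, where

$$\Lambda(b)=\int b\,d\chi_2\wedge d\chi_1-2i\int\big[\bar\partial b\,\partial\chi_2\,\bar A_1+\partial b\,A_2\bar\partial\chi_1+\partial\bar\partial b\,A_2\bar A_1\big].$$

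Put $b_\varepsilon=be^{-\varepsilon|\zeta|^2/2}$. By dominated convergence, $\Lambda(b_\varepsilon)\to\Lambda(b)$ as $\varepsilon\to0$. For $b_\varepsilon$ we may integrate by parts, and no boundary terms arise at the origin because $A_l(0)=0$. Moving $\partial$ off the third term turns the last integral into

$$\int\big[\bar\partial b_\varepsilon\,\partial F_2\,\bar A_1+A_2(\partial b_\varepsilon\,\bar\partial\chi_1-\bar\partial b_\varepsilon\,\partial\chi_1)\big]=\int b_\varepsilon\big[\bar\partial\chi_2\,\partial\chi_1-\partial\chi_2\,\bar\partial\chi_1+\partial F_2\,\overline{\partial F_1}\big].$$

The terms with $\chi_1,\chi_2$ cancel the first integral in $\Lambda$. Moreover, $\partial F_2\,\overline{\partial F_1}=\frac i{4\pi}e^{-i\operatorname{Re}\zeta^2/2}$. So

$$\Lambda(b_\varepsilon)=\frac1{2\pi}\int b_\varepsilon\,e^{-i\operatorname{Re}\zeta^2/2}=\frac1{2\pi}\int_0^{2\pi}\frac{b(\theta)\,d\theta}{\varepsilon+i\cos2\theta}.$$

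For $b=1$, $\cos2\theta$, $\sin2\theta$ the limits are $1$, $-i$, $0$ respectively. By (3.3),

$$L_*=-\tfrac12(H-iB)=-\kappa/2 .$$

Define $c\in\mathbb C$ by $\kappa=2\bar cj$, and put

$$\Sigma_*(z)=z-\bar cj,\qquad f_*(z)=\Sigma_*(z)^{-1}=\frac{\bar z+\bar cj}{|z|^2+|c|^2}. \tag{4.4}$$

This is the round sphere tangent to $\mathbb C$ at the origin with mean curvature vector $\kappa$ there. For $\kappa=0$ it is the tangent plane.

By (b), there is $r_0>0$ such that our estimates hold on the disc $|z|<r_0(1+s)$ for all large $s$. If $Z=\varnothing$, we may take $r_0=\infty$. Integrate $d\Sigma=\varphi\,dz\,\psi$ along the radii of this disc. From (3.9), (4.2) and (4.3) we get

$$|\Sigma-\Sigma_*|\lesssim\min\{s^{-1/4}\langle z\rangle,\ \log s\}. \tag{4.5}$$

Inversion is an isometry of $S^4=\mathbb H\cup\{\infty\}$. Hence the spherical distance between $\Sigma^{-1}$ and $f_*$ is $O(s^{-1/4})$ on this disc.

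### 4.3. The potential

Apply (2.5) to $\Sigma$, and then apply (2.4). We obtain the surfaces

$$f_t(z)=\Sigma\big(z/|t|,\ |t|^{-1}-1\big)^{-1},\qquad-1<t<0. \tag{4.6}$$

Wherever $f_t\ne\infty$, they form a soliton deformation in $\mathbb R^4$. From now on $U$ denotes its potential. It is the pseudo-conformal image of

$$\tilde q=q^{\rm lin}+(q-q^{\rm lin})-K^\perp,\qquad K=\psi\,\Sigma^{-1}\varphi .$$

Assume $\kappa\ne0$. Since (2.4) preserves $L_2$-norms, we can treat the three terms separately on the disc above.

1) The image of $q^{\rm lin}$ solves the linear equation with $L_2$ data. So it converges in $L_2$ as $t\to0$.

2) We have

$$q-q^{\rm lin}=(2\pi s)^{-1}e^{-i\operatorname{Re}z^2/2s}\,\nu(z/s,1/s),\qquad \nu(k,\sigma)=\Big(\int p_{k,\sigma}R[p_{k,\sigma}]\Big)^\perp,$$

with $R$ formed from $p_{k,\sigma}$. The function $\nu$ is continuous off $Z$, and it is $O(\langle k\rangle^{-2})$ by (3.6) and (3.7). With $\lambda=(s+1)/s$, the image of this term is

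$$\frac\lambda{2\pi}\,e^{-i\lambda\operatorname{Re}z^2/2}\,\nu(\lambda z,1/s).$$

It converges in $L_2$ by dominated convergence.

3) For large $s$, (4.5) gives $|\Sigma|\gtrsim\langle z\rangle$. With (3.9) this yields

$$|K-f_*|\lesssim s^{-1/4}\langle z/s\rangle^{-1}\langle z\rangle^{-1}+\min\{s^{-1/4}\langle z\rangle,\log s\}\,\langle z\rangle^{-2}.$$

The right-hand side tends to zero in $L_2$. By (4.4), $-f_*^\perp$ corresponds to the lump $c/(|z|^2+|c|^2)$, whose image is $U_c$.

Finally, let $Z=\varnothing$. By (3.8), $f_t$ extends to the marked point as a $C^1$ immersion, and $K=1/z+O(|z|^{-2})$. If $\Sigma(\cdot,s)$ has no zeros, (2.6) gives $\|\tilde q\|_2^2=\|q\|_2^2+\pi$. Since $U_c\to0$ weakly in $L_2$, the $L_2$-limit of $U-U_c$ carries the remaining mass $\|q_0\|_2^2$.

We have proved the following.

**Theorem 4.1.** *Let $f$ be a simple marked sphere in $\mathbb R^4$, normalized by (3.1), and let $\kappa=H-JB=2\bar cj$.*

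*Formulas (3.5) and (4.6) define a soliton deformation $f_t$, $-1<t<0$, with values in $S^4$. It starts at $t=-1$ from $f$, with the potential $e^{-i(z^2+\bar z^2)/4}U_f$. Each $f_t$ is smooth on $\mathbb C$ outside finitely many points. There is $r_0>0$ such that, for $t$ near $0$, none of these points lies in the disc $|z|<r_0$, and the following holds as $t\to0$.*

*1) Uniformly on this disc,*

$$\operatorname{dist}_{S^4}\big(f_t(z),\,f_*(z/|t|)\big)=O(|t|^{1/4}),$$

*where $f_*$ is the round sphere (4.4).*

*2) If $\kappa\neq0$, then $U(\cdot,t)-U_c(\cdot,t)$ converges in $L_2$ on this disc to a function $U_*$. In particular, the solution $U$ of (1.1) blows up, and $|U|^2\to\pi\delta_0+|U_*|^2$ there.*

*3) Every immersed sphere with $\mathcal W<8\pi$ is simple. For such a sphere all $f_t$ are immersions, of class $C^1$ at the marked point and smooth elsewhere, and 1) and 2) hold on the whole plane. Moreover, $\|U(\cdot,t)\|_2^2=\mathcal W/4$ whenever $f_t$ lies in $\mathbb R^4$, and in 2) we have $\|U_*\|_2^2=\mathcal W/4-\pi$.*

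## 5. Final remarks

1) For a round sphere $q_0=0$, so $f_t(z)=f_*(z/|t|)$ exactly. The sphere stays in place and only its parametrization degenerates.

The spheres of [HT] shrink at the rate $|t|$. They do have the Ozawa potentials, because a potential is invariant under dilations of the surface. Their spinors, however, lack the factor $|t|^{-1/2}$ of (2.4), which (2.2) requires. In fact no soliton deformation shrinks a round sphere: by (2.3), the normal velocity is $-J$ applied to the trace-free part of $\mathrm{II}(\partial_x,\partial_x)$.

2) The reason for the integer mass $\|U_c\|_2^2/\pi$ was left open in [HT]. By §4.3, the Ozawa solution is a Moutard transform of the zero solution, with the plane $\Sigma_*$ as the minimal surface. So the reason is the same as in [T21]. In Theorem 4.1 only the concentrated mass is quantized, and it is one quarter of the energy of the limit sphere. The total mass takes every value in $[\pi,2\pi)$.

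3) If $\Sigma$ vanishes at some moment, then $f_t$ passes through $\infty$ and $U$ may become singular there, by the mechanism of [T21]. The set swept by $\Sigma$ has measure zero, so replacing $\Sigma$ by $\Sigma-a$ avoids this for almost every $a\in\mathbb H$. Hence, for $\mathcal W<8\pi$, a suitable Möbius image of $f$ gives a smooth $L_2$-solution on all of $(-1,0)$.

4) The limit is the mean curvature sphere of the marked point only if $B=0$. For a surface in $\mathbb R^3$ its radius is

$$\sqrt{2/(|\mathrm{II}_{11}|^2+|\mathrm{II}_{22}|^2)},$$

and it leaves $\mathbb R^3$ when $B\ne0$. The rotation $z\to iz$ reverses time and changes the sign of $B$. Therefore, for $\mathcal W<8\pi$, the deformation $\Sigma^{-1}$ exists for all real $s$. It joins the sphere with curvature $H+JB$ at $s=-\infty$ to the sphere with curvature $H-JB$ at $s=+\infty$.

5) For $\mathcal W\ge8\pi$ our description is local, unless $Z=\varnothing$. Spheres that are not simple, in particular those with nontrivial normal bundle, are not covered.

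## References

[APP] V. A. Arkadiev, A. K. Pogrebkov, M. C. Polivanov, Inverse scattering transform method and soliton solutions for Davey–Stewartson II equation, *Physica D* 36 (1989).

[Bär] C. Bär, Lower eigenvalue estimates for Dirac operators, *Math. Ann.* 293 (1992).

[BPP] F. Burstall, F. Pedit, U. Pinkall, Schwarzian derivatives and flows of surfaces, arXiv:math/0111169.

[Buk] A. L. Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, *J. Inverse Ill-Posed Probl.* 16 (2008).

[FLPP] D. Ferus, K. Leschke, F. Pedit, U. Pinkall, Quaternionic holomorphic geometry: Plücker formula, Dirac eigenvalue estimates and energy estimates of harmonic 2-tori, *Invent. Math.* 146 (2001).

[GM] F. Guil, M. Mañas, Finite-rank constraints on linear flows and the Davey–Stewartson equation, *J. Phys. A* 28 (1995).

[GS] J.-M. Ghidaglia, J.-C. Saut, On the initial value problem for the Davey–Stewartson systems, *Nonlinearity* 3 (1990).

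[HT] Y. C. Huang, I. A. Taimanov, The Ozawa solution to the Davey–Stewartson II equations and surface theory, *Regul. Chaotic Dyn.* 30 (2025), 612–617.

[Hua] Y. C. Huang, On the Moutard transformation singularity for the Davey–Stewartson II equation, arXiv:2502.11590.

[Kon] B. G. Konopelchenko, Weierstrass representations for surfaces in 4D spaces and their integrable deformations via DS hierarchy, *Ann. Global Anal. Geom.* 18 (2000).

[LV] E. Lakshtanov, B. Vainberg, Global solution of the initial value problem for the focusing Davey–Stewartson II system, arXiv:1803.00955.

[LY] P. Li, S.-T. Yau, A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces, *Invent. Math.* 69 (1982).

[MT] R. M. Matuev, I. A. Taimanov, The Moutard transformation of two-dimensional Dirac operators and the conformal geometry of surfaces in four-dimensional space, *Math. Notes* 100 (2016).

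[Oza] T. Ozawa, Exact blow-up solutions to the Cauchy problem for the Davey–Stewartson systems, *Proc. Roy. Soc. London A* 436 (1992).

[Per] P. A. Perry, Soliton solutions and their (in)stability for the focusing Davey–Stewartson II equation, arXiv:1611.00215.

[PP] F. Pedit, U. Pinkall, Quaternionic analysis on Riemann surfaces and differential geometry, *Doc. Math.*, Extra Vol. ICM II (1998).

[Sim] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.

[T21] I. A. Taimanov, The Moutard transformation for the Davey–Stewartson II equation and its geometrical meaning, *Mat. Zametki* 110 (2021), 751–765.

[TDS] I. A. Taimanov, Surfaces in the four-space and the Davey–Stewartson equations, arXiv:math/0401412.
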